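\documentclass[fleqn]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\def\ins{\triangleleft}
\def\I{\mathbf{I}}
\def\mj{\mathbf{1}}
\def\Z{\mathbf{Z}}
\def\cK{\mathcal{K}}
\def\cU{\mathcal{U}}
\def\cD{\mathcal{D}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\Aut{\mathrm{Aut}}
\def\Part#1{\bigskip\noindent{\large\sc Part #1}}

\begin{document}

\title{Weak Operads in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do\v sen and Petri\'c proved that all diagrams of canonical arrows
commute in a weak Cat-operad. This says that certain cell complexes,
one for each tree, are simply connected. We prove coherence for weak
operads with unit in all dimensions, which means that the complexes
are contractible. They are generated by the operahedra, which govern
insertion, and by six schemata for the unit, all of dimension at most
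two. So above dimension two the unit needs no coherence condition.
The bound two cannot be lowered, and no operahedron can be omitted.
If the unit axioms of Do\v sen and Petri\'c are kept instead, cells for
the unit are needed up to dimension four, and no further. The result
extends to symmetric operads in which the group actions and
equivariance are weakened too. This gives the unital, symmetric and
unital symmetric operahedra asked for by Curien and Laplante-Anfossi.
The proof reduces higher coherence to the exactness of a small chain
complex.
\end{abstract}

\maketitle

\begin{tabbing}
{\bf Contents}\\[1ex]
1. \hspace{.8em}\={\it Introduction}\\[.5ex]
{\sc Part I}\\
2. \>{\it Trees and theories}\\
3. \>{\it Extensions of theories}\\
4. \>{\it The theory $\cK$}\\
5. \>{\it The theories $\cU$ and $\cD$}\\[.5ex]
{\sc Part II}\\
6. \>{\it $\cU$ and weak Cat-operads}\\
7. \>{\it The complex $L$}\\
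8. \>{\it $L$ and the homology of a theory}\\
9. \>{\it The complex $C$}\\
10. \>{\it Coherence of $\cU$}\\[.5ex]
{\sc Part III}\\
11. \>{\it Minimality of $\cU$}\\
12. \>{\it $\cU$ and $\cD$}\\
13. \>{\it Equivariant theories}\\
14. \>{\it Coherence of the symmetric theory $\cS$}\\[.5ex]
{\it References}
\end{tabbing}

\section{Introduction}

Written with the insertions $\ins_i$, the laws of a non-symmetric
operad are two laws of associativity and two laws for the unit. When
the operations are objects of categories, one may ask that these laws
hold only up to natural isomorphism. Do\v sen and Petri\'c \cite{DP}
gave six axioms for these isomorphisms, four for associativity and two
for the unit. They called the resulting structure a weak Cat-operad,
and proved that all its diagrams of canonical arrows commute.

If categories are replaced by 2-categories, or by spaces, the axioms
become cells in their turn, and these need axioms of their own. The
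ways of composing operations along a tree $T$ are then the vertices of
a cell complex. Its edges are the basic isomorphisms, its 2-cells are
the axioms, and so on. The theorem of \cite{DP} says that this complex
is simply connected. Coherence in all dimensions means that it is
contractible. Our goal is to find cells that achieve this, and as few
of them as possible.

Without the unit the answer is known. The complexes are convex
polytopes, the operahedra (see \cite{COI}, \cite{Obr} and \cite{LA}).
Curien and Laplante-Anfossi \cite{CLA} derived from this a short proof
of the non-unital part of the theorem of \cite{DP}. They left open
whether there are unital, symmetric and unital symmetric operahedra,
and they raised the matter of coherence in higher dimensions.

With the unit, one may apply the general resolution of Boardman and
Vogt (see \cite{BV} and \cite{BM07}), which is very large. For chain
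complexes, Dehling and Vallette \cite{DV} have a smaller one, which
covers symmetric operads. For monoids, Muro and Tonks \cite{MT} have
the unital associahedra. In all of these the unit contributes new
cells in arbitrarily high dimensions.

We show that such cells are not needed. To the operahedra we add the
unit $\I$, an isomorphism from $\I\ins_1\I$ to $\I$, the left and right
unit isomorphisms, and two kinds of triangle. Our main result,
Proposition~\ref{main}, says that the complexes so obtained are
contractible. In particular, the nine polyhedra displayed in
\cite{DP} (Section~13) are a complete list of axioms in dimension
three, also in the presence of the unit. The theorem of \cite{DP} is
recovered on the way, with one of its six axioms shown to be redundant.

The result is sharp. Every operahedron is necessary, and, with
insertions and $\I$ as the primitive operations, the cells for the unit
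cannot stop below dimension two (Propositions \ref{min} and \ref{two}).
The choice of the triangles matters. The axioms of \cite{DP} together
with all the operahedra are not coherent in higher dimensions. They can
be completed with cells of dimensions three and four, and both
dimensions are needed (Proposition~\ref{four}). Finally, the same cells
for the unit suffice for symmetric operads with every law weakened
(Proposition~\ref{sym}). In that case the list of cells is explicit,
but the attaching maps involve choices, and we do not claim minimality.

Our treatment of the unit has a history. That a unit of a monoidal
category is a cancellable idempotent is due to Saavedra \cite{Saa} (see
also \cite{Koc}), and our triangles are the operadic form of his
equations. Simpson asked whether in higher dimensions such a unit needs
further data, and Joyal and Kock \cite{JK} showed that in 2-categories
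with a strict tensor product it does not. Lurie \cite{Lur}, Muro
\cite{Mur} and Harpaz \cite{Har} proved, for associative algebras and
for categories, that a coherent unit is essentially unique and exists
as soon as there is a unit up to homotopy. Kraus \cite{Kra} used
idempotent equivalences as identities in type theory. For monoids our
main result is what these works lead one to expect. We do not rely on
them for higher coherence.

Our method is to linearize. The complex $L$ below is an elementary form
of the cotangent complex of an operad (see \cite{Hoa}), and
Proposition~\ref{crit} is a Hurewicz principle in the sense of
\cite{HNP}. The complex $C$ is a variant of the dendroidal chain complex
of Ba\v si\'c and Nikolaus \cite{BN}. We prove all that we need about
both.

The paper has three parts. Part~I (Sections 2-5) defines the complexes.
Part~II (Sections 6-10) proves that they are contractible. Part~III
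(Sections 11-14) deals with sharpness and with symmetric operads.

\Part{I}

\section{Trees and theories}

Trees are finite and rooted. A vertex has one output edge and $n\geq 0$
input edges, and $n$ is its \emph{arity}. The \emph{root} is the edge
that is not an input, the \emph{leaves} are the edges that are not
outputs, and the other edges are \emph{inner}. The number of vertices
of $T$ is $|T|$. The \emph{trivial} tree $\eta$ has one edge and no
vertex, and the \emph{corolla} $c_n$ has a single vertex, of arity $n$.
A tree is \emph{linear} when all its vertices are unary.

A \emph{planar shape} is a planar tree with its leaves numbered from
left to right. A \emph{symmetric shape} is a planar tree with its leaves
numbered in any way. If $v$ is a vertex of $T$ of arity $n$, and $S$ has
$n$ leaves, then $T[S/v]$ is obtained by putting $S$ in the place of
$v$, the $i$-th leaf of $S$ being the $i$-th input of $v$. Substituting
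$\eta$ erases a unary vertex. This section and the next apply to both
kinds of shape. In Sections 4-12 shapes are planar.

A \emph{theory} $\cQ$ consists of a compactly generated space $\cQ(T)$
for every shape $T$, points $1\in\cQ(c_n)$, and continuous maps
\[
\cQ(T)\times\cQ(S)\to\cQ(T[S/v]),\qquad (x,y)\mapsto x[y],
\]
which satisfy the unit and associativity laws of substitution. A point
of $\cQ(T)$ is a way of composing operations placed at the vertices of
$T$. In other words, $\cQ$ is a topological coloured operad over the
coloured operad whose algebras are operads (see \cite{BM07}). A map of
theories is a \emph{weak equivalence} when it is one at every shape.
A theory is \emph{coherent} when every $\cQ(T)$ is weakly contractible.

Given a map from the sphere $\partial D^d$ to $\cQ(T)$, we may freely
adjoin to $\cQ$ an extension of this map to the disc $D^d$. We say that
we have adjoined a \emph{generator} $\gamma$ of \emph{dimension} $d$ and
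\emph{shape} $T_\gamma=T$. A theory is \emph{cellular} when it is built
from the theory that has only the points $1$ by adjoining generators,
each $d$-generator along a map into the $(d-1)$-skeleton.

In a cellular theory $\cQ(T)$ is a CW complex, and its cells are the
\emph{terms} of shape $T$. A term is a formal composite of generators.
It is itself a tree, whose vertices and edges we call \emph{nodes} and
\emph{wires}. A node carries a generator $\gamma$, and has one outgoing
wire and one incoming wire for each vertex of $T_\gamma$. The wires that
come out of no node are the \emph{variables}, and they correspond to the
vertices of $T$. The cell of a term is the product of the discs of its
nodes.

A \emph{map} of shapes $\varphi\colon S\to T$ is a decomposition
\[
T=A_\varphi[P/v],\qquad P=S[B_{\varphi,w}/w]_w,
\]
where $v$ is a distinguished vertex of the shape $A_\varphi$, and a shape
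$B_{\varphi,w}$ is substituted for every vertex $w$ of $S$. The subtree
$P$ of $T$ is the \emph{support} of $\varphi$. Maps compose by
substitution, and make the category $\Omega$ of \cite{MW}, in its planar
or its symmetric version. A map sends edges to edges, and it is injective
on the inputs of each vertex. In a term of shape $T$, a node carrying
$\gamma$ determines a map $T_\gamma\to T$, and a wire determines a map
from a corolla to $T$.

\section{Extensions of theories}

An \emph{extension} $Y$ of a theory $\cR$ is a family of spaces $Y(T)$,
each obtained from $\cR(T)$ by attaching cells. Let $\cR[Y]$ be the
theory freely generated over $\cR$ by these spaces. Adjoining generators
is a particular case. The two lemmata of this section are of a standard
kind (cf.\ \cite{BM03}), and will be used only in Part~III.

\begin{lem}\label{glue}
If a weak equivalence $\cR\to\cR'$ extends to weak equivalences
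$Y(T)\to Y'(T)$ for all $T$, then $\cR[Y]\to\cR'[Y']$ is a weak
equivalence.
\end{lem}

\begin{proof}
Call a \emph{pattern} a formal composite of shapes whose nodes are
alternately white and black, such that the bottom node is white and
every incoming wire of a black node comes out of a white node. A point
of $\cR[Y](T)$ is a pattern with composite $T$, with the white nodes
labelled in $\cR$ and the black nodes labelled in $Y$. When a black label
lies in $\cR$, it is composed with the neighbouring white labels.

Filter $\cR[Y](T)$ by the number of black nodes. Stage $j$ arises from
stage $j-1$ by attaching, for every pattern with $j$ black nodes, the
product of the spaces of labels. It is attached along the subspace where
some black label lies in $\cR$, and the inclusion of this subspace is a
closed cofibration. Our map is a weak equivalence on the products. It is
one on the subspaces too, by the gluing lemma and induction on the number
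of factors. By the gluing lemma it is a weak equivalence at every stage,
and hence on the union.
\end{proof}

An \emph{elementary expansion} of $\cR$ adjoins a $d$-generator $x$ and a
$(d+1)$-generator $y$ of the same shape. The attaching map of $y$ is the
characteristic map of $x$ on one hemisphere, and sends the other
hemisphere into $\cR$. We allow many such pairs at once.

\begin{lem}\label{transfer}
{\rm (a)} The inclusion of a theory in an elementary expansion is a weak
equivalence.

{\rm (b)} Let $\cR\to\cR'$ be a weak equivalence, and let $\cR''$ arise
from $\cR'$ by adjoining generators, in a sequence of stages. One can
adjoin to $\cR$ generators of the same shapes and dimensions so that the
map extends to a weak equivalence to $\cR''$. If $\cR$ is cellular, the
new theory may be taken cellular.

{\rm (c)} Adjoining generators to $\cR$ along homotopic maps gives
theories related by a weak equivalence that is the identity on $\cR$.
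\end{lem}

\begin{proof}
For (a), the space $\cR(T)$ is a deformation retract of
$\cR(T)\cup x\cup y$, and Lemma~\ref{glue} applies. For (b), lift the
attaching maps of one stage to $\cR$ up to homotopy, with cellular lifts
if $\cR$ is cellular. The homotopies extend $\cR(T)\to\cR'(T)$ to a weak
equivalence between these spaces with the new discs attached. Apply
Lemma~\ref{glue}, go on to the next stage, and take the union. The same
argument for the identity of $\cR$ gives (c).
\end{proof}

\section{The theory $\cK$}

A \emph{nest} of $T$ is a connected set $X$ of vertices with
$2\leq|X|<|T|$. We regard it also as a subtree, and $T/X$ is $T$ with
this subtree contracted to a vertex. A \emph{nesting} is a possibly empty
set of nests, any two of which are disjoint or comparable. For
$T\neq\eta$, let $\cK(T)$ be the geometric realization of the poset of
nestings, and let $\cK(\eta)$ be empty.

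We use the following known fact (see \cite{CD} and \cite{LA}). For
$|T|\geq 2$, the nestings under reverse inclusion make the poset of
nonempty faces of a convex polytope of dimension $|T|-2$. This polytope
is the \emph{operahedron} of $T$, and $\cK(T)$ is its barycentric
subdivision.

Nestings of $T$ and $S$ give a nesting of $T[S/v]$. It consists of the
given nests, with $v$ replaced by the vertices of $S$, and of $S$ itself
if that is a nest. This makes $\cK$ a theory. Substitution identifies
$\cK(T/X)\times\cK(X)$ with the facet of $\cK(T)$ that corresponds to
$X$, and more generally every face with a product of operahedra. So $\cK$
is cellular, with one generator $\kappa_T$ of dimension $|T|-2$ for every
$T$ with $|T|\geq 2$.

The 0-generators are the insertions $g\ins_i f$. The 1-generators are,
with indices omitted,
\[
\beta\colon(h\ins g)\ins f\to h\ins(g\ins f),\qquad
\theta\colon(h\ins g)\ins f\to(h\ins f)\ins g,
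\]
where for $\theta$ the operations $g$ and $f$ go into distinct inputs of
$h$. The 2-generators are the pentagons and hexagons that \cite{DP} takes
as axioms. The 3-generators are the nine polyhedra of \cite{DP}
(Section~13), one for each way of connecting five vertices into a rooted
tree.

\section{The theories $\cU$ and $\cD$}

The theory $\cU$ is obtained from $\cK$ by adjoining the following
\emph{unit generators}. Here $f$ is a variable of arity $n\geq 0$, and
$1\leq i\leq n$. An equation stands for a disc bounded by its two sides.
\[
\begin{array}{llcc}
&&\text{shape}&\text{dimension}\\[.5ex]
\I&&\eta&0\\
\iota&\I\ins_1\I\to\I&\eta&1\\
\lambda&\I\ins_1 f\to f&c_n&1\\
\mu_i&f\ins_i\I\to f&c_n&1\\
\Lambda&(\mj_\I\ins_1\lambda_f)\circ\beta=\iota\ins_1\mj_f&c_n&2\\
M_i&(\mj_f\ins_i\iota)\circ\beta=\mu_{f,i}\ins_i\mj_\I&c_n&2
\end{array}
\]
The complexes $\cU(T)$ are our \emph{unital operahedra}.

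The theory $\cD$ is obtained from $\cK$ by adjoining $\I$, $\lambda$,
$\mu_i$ and the two unit axioms of \cite{DP}, as 2-generators whose
shapes have two vertices:
\[
\begin{array}{ll}
(\beta\mu\lambda)&(\mj_g\ins\lambda_f)\circ\beta=\mu_g\ins\mj_f,\\[.5ex]
(\theta\mu)&\mu_{g\ins f}\circ\theta=\mu_g\ins\mj_f.
\end{array}
\]
In the first $f$ is inserted into $\I$, and in the second into another
input of $g$.

To interpret a cellular theory in categories is to give functors for the
0-generators and natural isomorphisms for the 1-generators, so that the
2-generators become commuting diagrams. The interpretations of $\cD$ are
the weak Cat-operads. The formal canonical arrows make the fundamental
groupoid of $\cD(T)$ on its vertices. So the coherence theorem of
\cite{DP} is the assertion that every $\cD(T)$ is simply connected. For
us, connected spaces are nonempty, and simply connected ones are
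connected.

\Part{II}

\section{$\cU$ and weak Cat-operads}

We begin with the lowest dimensions. The derivation of (1)-(3) below
follows that for monoidal categories in \cite{Kel} and \cite{Koc}.

\begin{prop}\label{simply}
Every $\cU(T)$ is simply connected.
\end{prop}

\begin{proof}
Let $\Pi(T)$ be the fundamental groupoid of $\cU(T)$ on its vertices.
Since substitution is continuous, the insertions are bifunctors between
these groupoids, and $\beta$, $\theta$, $\lambda$ and $\mu_i$ are natural
isomorphisms.

An object of $\Pi(T)$ is built from variables and $\I$ by insertions.
Regarding each $\I$ as a unary vertex, called a \emph{mark}, we obtain a
tree $\hat T$, which is $T$ with marks on its edges. The objects with a
given $\hat T$ are the vertices of $\cK(\hat T)$, which is contractible
and maps to $\cU(T)$. So any two of them are joined by a distinguished
arrow. The distinguished arrows are closed under composition and
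insertion, and include all instances of $\beta$ and $\theta$.

We identify objects along the distinguished arrows. This gives an
equivalent groupoid, whose objects are the marked trees. By naturality,
both laws of associativity now hold strictly, for objects and for arrows,
and $\lambda$ and $\mu$ remain well defined and natural. We write
insertion as juxtaposition, and $f$ for $\mj_f$. Then $\Lambda$ and $M$
give
\[
\I\lambda_f=\iota f,\qquad \mu_f\I=f\iota.
\]

The functors $f\mapsto\I\ins_1 f$ and $f\mapsto f\ins_i\I$ are isomorphic
to the identity, and so they are faithful. It follows that
\[
(1)\qquad \lambda_{gf}=\lambda_g f,\qquad
\mu_{gf}=g\mu_f\quad\text{or}\quad\mu_{gf}=\mu_g f,
\]
according as the leaf at which $\mu$ acts belongs to $f$ or to $g$.
Indeed, the appropriate functor sends both sides to $gf$ with $\iota$ at
the root, or at that leaf.

Next, $g\I\lambda_f=g\iota f=\mu_g\I f$, while by bifunctoriality
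$(\mu_g f)\circ(g\I\lambda_f)=(g\lambda_f)\circ(\mu_g\I f)$. So, when $f$
is inserted into $\I$,
\[
(2)\qquad \mu_g f=g\lambda_f.
\]
In particular $\iota\I=\I\lambda_\I=\mu_\I\I=\I\iota$, and by
faithfulness
\[
(3)\qquad \lambda_\I=\iota=\mu_\I.
\]

By (1) and (3), the groupoid is generated by the arrows $\lambda_x$ and
$\mu_x$ in a context, where $x$ is a single variable or mark. Such an
arrow acts at an inner edge of $\hat T$ that has a mark at one end at
least. By (3) there is just one arrow at each such edge. By (2), two
inner edges adjacent to the same mark give the same arrow. Hence, from an
object other than $\I$, there is a single generating arrow $r_e$ for each
edge $e$ of $T$ that bears a mark, and it removes one mark from $e$.

If $T=\eta$, the generating graph is $\cdots\to\I\I\I\to\I\I\to\I$, and we
are done. Otherwise every edge $e$ of $T$ is adjacent to a variable, and
$r_e$ may be taken to be $\lambda$ or $\mu$ at this variable. For
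$e\neq e'$ we have $r_e\circ r_{e'}=r_{e'}\circ r_e$. This holds by
bifunctoriality if the two variables differ, and by naturality and (1) if
they coincide. So all the directed paths from an object to the unmarked
tree are equal. Every generating arrow commutes with these paths, and
hence there is exactly one arrow between any two objects.
\end{proof}

The theorem of \cite{DP} follows. Kelly \cite{Kel} proved that the
pentagon and the triangle of a monoidal category imply that the two unit
isomorphisms agree at the unit. So $\lambda_\I=\mu_\I$ in the fundamental
groupoid of $\cD(\eta)$. If we call this arrow $\iota$, then $\Lambda$
and $M_i$ are instances of $(\beta\mu\lambda)$, and the proof above shows
that $\cD(T)$ is simply connected. The axiom $(\theta\mu)$ was not used,
and hence it is derivable. The interpretations of $\cU$ in categories are
thus exactly the weak Cat-operads.

\section{The complex $L$}

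In this section and the next $\cQ$ is a cellular theory with every
$\cQ(T)$ connected. Let $\cQ_*(T)$ be the complex of integral cellular
chains. It has the terms as a basis, and substitution is a chain map.
Tensor products follow the usual sign rule. Let $V(T)$ be the free
abelian group on the vertices of $T$. It is a functor on $\Omega$, where
$\varphi$ sends $w$ to the sum of the vertices of $B_{\varphi,w}$.

Let $N(T)$ and $W(T)$ be the free graded groups on the terms of shape $T$
with, respectively, one chosen node and one chosen wire. By cutting a
term at the chosen place we obtain
\begin{align*}
N(T)&=\bigoplus_{\gamma,\ \varphi\colon T_\gamma\to T}
\cQ_*(A_\varphi)\otimes\Z\gamma\otimes
\bigotimes_w\cQ_*(B_{\varphi,w}),\\
W(T)&=\bigoplus_{n,\ \psi\colon c_n\to T}
\cQ_*(A_\psi)\otimes\cQ_*(B_\psi).
\end{align*}
We give $W(T)$ the differential of the tensor product. Consider the
sequence
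\[
(4)\qquad 0\to N(T)\stackrel{\delta}{\to}W(T)
\stackrel{\varepsilon}{\to}\cQ_*(T)\otimes V(T)\to 0.
\]
Here $\delta$ replaces the chosen node by its outgoing wire minus the sum
of its incoming wires, and $\varepsilon$ replaces the chosen wire by the
sum of the variables at or above it.

The sequence is exact for each term separately. Indeed,
$\varepsilon\delta=0$, and the variables together with the images of the
nodes are a basis of the free group on the wires, related to the basis of
wires by a unitriangular matrix. On the summand of $\psi$, the map
$\varepsilon$ is substitution tensored with a fixed element of $V(T)$,
and so it is a chain map. Choosing the wire of a variable gives a chain
map that splits it.

We give $N(T)$ the differential it has as the kernel of $\varepsilon$.
Let $\Delta\colon\cQ_*(T)\to N(T)$ send a term to the sum of all the
choices of a node in it. Then
\[
(5)\qquad \delta\Delta z=1\otimes z-\sum_v(z\otimes 1)_v,
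\]
where the first summand has the bottom wire chosen, and the others a
variable $v$. So $\Delta$ is a chain map. Since $\delta$ commutes with
substitution, the differential of $N(T)$ is
\[
(6)\qquad \partial(x\otimes\gamma\otimes y)=
\partial x\otimes\gamma\otimes y\pm x[(\Delta\partial\gamma)[y]]
\pm x\otimes\gamma\otimes\partial y.
\]

Now we forget the rest of the term, and keep only the position of the
chosen place. For $d\geq 0$, let $L_d(T)$ be the free abelian group on
the pairs $(\gamma,\varphi)$, with $\gamma$ a $d$-generator and
$\varphi\colon T_\gamma\to T$. Let $L_{-1}(T)$ be the free abelian group
on the maps from corollas to $T$. These are functors on $\Omega$ by
composition. Applying the augmentation $\cQ_*\to\Z$ to every factor
$\cQ_*$ gives surjections
\[
\pi\colon N(T)\to L_{\geq 0}(T),\qquad \pi\colon W(T)\to L_{-1}(T).
\]
So $\pi$ kills a term unless all its nodes that are not chosen have
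dimension $0$. We put
\[
\partial(\gamma,\varphi)=\varphi_*\pi\Delta\partial\gamma
\quad\text{if }d>0,\qquad
\partial(\gamma,\varphi)=\varphi_*\pi\delta\Delta\gamma
\quad\text{if }d=0.
\]
By (6), the first $\pi$ commutes with the differentials, and
$L_0\to L_{-1}$ is induced by $\delta$. The map $\varepsilon$ induces
$L_{-1}\to V$. We have thus a complex of functors on $\Omega$
\[
\cdots\to L_2\to L_1\to L_0\to L_{-1}\to V\to 0.
\]

\section{$L$ and the homology of a theory}

\begin{prop}\label{crit}
The complex above is exact at $L_0$, $L_{-1}$ and $V$. Let $q\geq 1$, and
suppose $H_j(\cQ(T))=0$ for all $T$ and $0<j<q$. Then $H_q(\cQ(T))=0$ for
all $T$ iff $H_q(L(T))=0$ for all $T$.
\end{prop}

\begin{proof}
Let $J$ be the kernel of $\pi\colon N\to L_{\geq 0}$. Let $F_sN$ be
spanned by the terms whose chosen node has dimension at most $s$, and let
$F_sJ=J\cap F_sN$. By (6) these are subcomplexes, and $F_sJ/F_{s-1}J$ is
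a sum of reduced chain complexes of products
\[
\cQ(A_\varphi)\times\prod_w\cQ(B_{\varphi,w}),
\]
shifted up by $s$. By the K\"unneth formula it has no homology below
degree $q+s$. Hence
\[
(7)\qquad H_j(J)=0\ \text{ for }j<q,\qquad
H_q(F_0J)\to H_q(J)\ \text{ is onto}.
\]

For $q=1$ the supposition is empty, and so $H_0(N)=L_0/\partial L_1$
always. Also $H_0(W)=L_{-1}$. The first assertion follows by applying
$H_0$ to the split sequence (4).

Suppose all the groups $H_q(\cQ(T))$ vanish. Then $H_q(W)=0$ by the
K\"unneth formula, and $H_q(N)=0$ because (4) splits. The exact sequence
$H_q(N)\to H_q(L)\to H_{q-1}(J)$ gives $H_q(L)=0$.

For the converse we define $\chi\colon H_q(W(T))\to H_q(\cQ(T))$. On the
summand of $\psi$ it is induced by
\[
\cQ(A_\psi)\times\cQ(B_\psi)\to\cQ(T),\qquad(a,b)\mapsto a_0[b],
\]
for a fixed point $a_0$. The choice of $a_0$ does not matter, since
$\cQ(A_\psi)$ is connected. As $q\geq 1$, classes that come from the first
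factor go to zero. So by (5), for every $q$-cycle $z$,
\[
(8)\qquad \chi\delta[\Delta z]=[z].
\]

We show that $\chi\delta$ vanishes on the image of $H_q(F_0N)$. This
group is a sum of the groups $H_q$ of the products above, with $\gamma$ a
0-generator. By the K\"unneth formula each of them is the sum of the
groups $H_q$ of the factors. A class of $\cQ(A_\varphi)$ lies below all
the wires of the chosen node, and each wire contributes zero. A class of
$\cQ(B_{\varphi,w})$ lies above exactly two of these wires, the outgoing
wire and the incoming wire $w$, and the others contribute zero. Each of
the two contributes the class substituted into a point of the same
connected space, whose shape is $T$ with $B_{\varphi,w}$ replaced by a
vertex. The two contributions have opposite signs, and they cancel.

Suppose now $H_q(L(T))=0$, and let $z$ be a $q$-cycle of $\cQ(T)$. Then
$[\Delta z]$ comes from $H_q(J)$, and by (7) it comes from $H_q(F_0N)$.
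By (8) we obtain $[z]=0$.
\end{proof}

In particular, if $\cQ$ is coherent, then $L$ is a resolution of $V$.

\section{The complex $C$}

Let $C$ be the subcomplex of the complex $L$ of $\cU$ spanned by $L_{-1}$
and the pairs $(\kappa_S,\varphi)$. We get the same subcomplex from any
theory with connected spaces that arises from $\cK$ by adjoining
generators. For $d\geq -1$, a basis of $C_d(T)$ is given by the maps
$\varphi\colon S\to T$ with $|S|=d+2$.

A \emph{face} of $S$, for $|S|\geq 2$, is a map $S'\to S$ of one of two
kinds. Either $S'$ arises by contracting one inner edge, or it is the
subtree left after deleting a vertex adjacent to just one inner edge.

\begin{lem}\label{faces}
We have $\partial\varphi=\sum\pm\,\varphi\circ\alpha$, where $\alpha$
ranges over the faces of $S$, and the signs depend only on $S$ and
$\alpha$.
\end{lem}

\begin{proof}
For $|S|=2$ this is the definition of $L_0\to L_{-1}$. For $|S|\geq 3$ we
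have $\partial\kappa_S=\sum_X\pm\kappa_{S/X}[\kappa_X]$, over the nests
$X$. The choice of the node $\kappa_{S/X}$ survives $\pi$ iff $|X|=2$,
and this gives the contractions. The choice of $\kappa_X$ survives iff
$|X|=|S|-1$, and this gives the deletions.
\end{proof}

A map $\varphi\colon S\to T$ is determined by its support $P$ and by the
numbers $m(e)$ of edges of $S$ sent to the edges $e$ of $P$. To recover
$S$ from $P$, contract the edges with $m(e)=0$, and divide each other
edge into $m(e)$ parts by unary vertices. The basis of $C(T)$ then
consists of all the pairs $(P,m)$ with $m\geq b$, where $b(e)$ is $0$ if
$e$ is inner in $P$, is $2$ if $P$ is trivial, and is $1$ otherwise.

We say that $\varphi$ is \emph{full} when $P=T$ and $m\geq 1$. This means
that $\varphi$ only erases unary vertices. If $\varphi$ is not full, then
no $\varphi\circ\psi$ is full. So the maps that are not full span a
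subcomplex of $C(T)$. Let $C^{\rm f}(T)$ be the quotient.

A face either makes the support smaller, or keeps it and lowers one
$m(e)$ by one. If $m(e)>b(e)$, there are exactly $m(e)$ faces that lower
$m(e)$, one removing each edge of $S$ over $e$. An inner edge is removed
by contraction, and the root or a leaf by deleting the adjacent unary
vertex. If $m(e)=b(e)$, there is no such face.

\begin{lem}\label{signs}
For $|S|\geq 2$, the two faces that remove the input and the output of a
unary vertex of $S$ have opposite signs.
\end{lem}

\begin{proof}
Let $T$ be $S$ with this vertex erased, and let $e$ be the edge where it
stood. Let $\sigma_j$ be the full map to $T$ with $m(e)=j$ and $m=1$
elsewhere. In $C^{\rm f}(T)$ we have $\partial\sigma_3=k\sigma_2$ and
$\partial\sigma_2=l\sigma_1$, where $k$ is a sum of three signs, and $l$
is the sum of the two signs in question. Since $kl=0$ and $k$ is odd,
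$l=0$.
\end{proof}

So the signs of the faces that lower $m(e)$ alternate. Modulo smaller
supports we obtain
\[
(9)\qquad\partial m=\sum_e\pm\,(m-1_e),\quad
\text{over the $e$ with $m(e)$ odd and $m(e)>b(e)$},
\]
where $m-1_e$ is $m$ with its value at $e$ lowered by one.

\begin{prop}\label{C}
The complex $C$ is a resolution of $V$. For $T\neq\eta$, the homology of
$C^{\rm f}(T)$ is $\Z$, in degree $|T|-2$.
\end{prop}

\begin{proof}
Consider any complex whose basis is made of the functions $m\geq b$ on a
finite set, and whose differential has the form (9). If some $b(e)$ is
even, it is acyclic. To see this, filter it by the sum of the values of
$m$ away from $e$. The quotients are direct sums of isomorphisms
$\Z\to\Z$, from $m(e)=2j+1$ to $m(e)=2j$.

If $b$ is constantly $1$, the homology is $\Z$, generated by $m=b$.
Indeed, the functions with $m(e)=1$ span a subcomplex of the same kind on
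a smaller set. The quotient is the complex with $b(e)=2$, which is
acyclic, and we conclude by induction. This proves the second assertion.

For the first, filter $C(T)$ by the number of vertices of the support.
A support that is trivial, or has an inner edge, contributes an acyclic
complex. The remaining supports are the corollas at the vertices of $T$,
and each contributes $\Z$ in degree $-1$, generated by its inclusion.
These inclusions are sent to the basis of $V(T)$.
\end{proof}

\section{Coherence of $\cU$}

\begin{lem}\label{unit}
For the theory $\cU$, the complex $L/C$ is acyclic.
\end{lem}

\begin{proof}
Its basis is made of the pairs $(\gamma,\varphi)$ with $\gamma$ a unit
generator. The generator $\I$ occurs twice in the source of $\iota$ and
once in its target. So in $L/C$
\[
\partial(\iota,\varphi)=-(\I,\varphi),
\]
and the pairs with $\I$ and $\iota$ span an acyclic subcomplex. Of the
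three sides of $\Lambda$, one is an instance of $\beta$, one of $\iota$,
and one of $\lambda$. The node $\lambda$ determines the identity map of
$c_n$. The same holds for $M_i$ and $\mu_i$. So in the quotient by the
acyclic subcomplex
\[
\partial(\Lambda,\varphi)=\pm(\lambda,\varphi),\qquad
\partial(M_i,\varphi)=\pm(\mu_i,\varphi),
\]
and this quotient is acyclic too.
\end{proof}

We can now prove our main result.

\begin{prop}[Coherence of $\cU$]\label{main}
For every planar tree $T$ the complex $\cU(T)$ is contractible.
\end{prop}

\begin{proof}
By Proposition~\ref{C} and Lemma~\ref{unit} we have $H_q(L(T))=0$ for all
$T$ and all $q\geq 1$. The spaces $\cU(T)$ are connected, and so
Proposition~\ref{crit} gives, by induction on $q$, that $H_q(\cU(T))=0$
for all $T$ and $q\geq 1$. By Proposition~\ref{simply} they are simply
connected. The theorems of Hurewicz and Whitehead show that they are
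contractible.
\end{proof}

The generators of dimension at most $d$ already give the whole
$d$-skeleton, which is $(d-1)$-connected. For $d=2$ this is coherence for
weak Cat-operads. For $d=3$ it says that any two pastings of 2-cells with
the same boundary are equal as a consequence of naturality and of the
nine polyhedra, with no axiom for the unit.

A term of linear shape involves only generators of linear shape. So the
associahedra and six further cells generate a contractible cellular
operad, which resolves the operad of monoids.

\Part{III}

\section{Minimality of $\cU$}

For $d\geq 3$, the theory $\cU$ has one $d$-generator for each tree with
$d+2$ vertices, and no other. Since a unit makes some axioms derivable
from others, one might hope to do with less. The following holds whatever
operations are taken as primitive.

\begin{prop}\label{min}
Let $\cQ$ be a coherent cellular theory, and let $T$ have $d+2$ vertices,
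for $d\geq 0$. Then $\cQ$ has a $d$-generator from whose shape $T$ is
obtained by erasing zero or more unary vertices.
\end{prop}

\begin{proof}
By Propositions \ref{crit} and \ref{C}, the complex $L$ of $\cQ$ and the
complex $C$ are resolutions of $V$. Both consist of sums of functors
$\Z\Omega(S,-)$, which are projective by the Yoneda lemma. So they are
chain homotopy equivalent, by maps and homotopies natural on $\Omega$.

For a functor $F$ on $\Omega$, let $F^{\rm f}(T)$ be the quotient of
$F(T)$ by the images of $F(\varphi)$ for all the maps $\varphi$ to $T$
that are not full. This agrees with our notation for $C$. By naturality,
$L^{\rm f}(T)$ and $C^{\rm f}(T)$ are chain homotopy equivalent. So
$L^{\rm f}_d(T)\neq 0$ by Proposition~\ref{C}, and there is a pair
$(\gamma,\varphi)$ with $\gamma$ of dimension $d$ and $\varphi$ full.
\end{proof}

So distinct trees without unary vertices always require distinct
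generators. Moreover, some $d$-generators must have at least $d+2$
variables, and if none has more, then every tree with $d+2$ vertices is
the shape of one of them. In particular, no operahedron can be left out
of our list, however the attaching maps are changed.

\begin{prop}\label{two}
No cellular theory obtained from $\cK$ by adjoining $\I$ and 1-generators
only is coherent.
\end{prop}

\begin{proof}
If it is, then $L/C$ is acyclic, and its parts of degrees $0$ and $1$ have
equal rank at every shape. Only linear trees map to linear trees. The one
with $j$ vertices has one map to $\eta$, and $j+2$ maps to $c_1$. The
ranks at $\eta$ show that there is exactly one new 1-generator of linear
shape, and the ranks at $c_1$ show that its shape is $\eta$. Then both
ends of every edge in the space at $c_1$ are terms with at least one node.
So $f$ is not connected to $\I\ins_1 f$.
\end{proof}

\section{$\cU$ and $\cD$}

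The theories $\cU$ and $\cD$ have the same interpretations in categories.
In higher dimensions they differ, and we can say by how much.

\begin{prop}\label{four}
A coherent cellular theory can be obtained from $\cD$ by adjoining
generators of dimensions $3$ and $4$. Every coherent cellular theory
obtained from $\cD$ by adjoining generators of dimension at least $3$ has
new generators in both of these dimensions. In particular, $\cD$ is not
coherent.
\end{prop}

\begin{proof}
Make an elementary expansion $\cU'$ of $\cU$ with pairs $(x,y)$, where $x$
ranges over the 2-generators $(\beta\mu\lambda)$, the 2-generators
$(\theta\mu)$, and a 2-generator $x_0$ for $\iota=\mu_\I$. This is
possible because the boundary of each $x$ bounds a disc in $\cU$. The
theory $\cU'$ is coherent. It contains the elementary expansion $\cD'$ of
$\cD$ by $(\iota,x_0)$.

The spaces of $\cD'$ are simply connected, by Section~6. So the boundary
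of each $\Lambda$ and $M_i$ bounds a disc in $\cD'$. Make an elementary
expansion $\cU''$ of $\cU'$ with pairs $(x',y')$, where $x'$ is a
3-generator bounded by $\Lambda$, or $M_i$, and that disc. This is
possible because $\cU'$ is coherent.

The coherent theory $\cU''$ contains the elementary expansion $\cD''$ of
$\cD'$ by the pairs $(\Lambda,x')$ and $(M_i,x')$. It arises from $\cD''$
by adjoining the 3-generators $y$ and the 4-generators $y'$. The first
assertion follows from Lemma~\ref{transfer}(b), applied to the weak
equivalence $\cD\to\cD''$.

For the second assertion, take a theory as stated. Its complex $L/C$ is
acyclic. The generators of $\cD$ of linear shape outside $\cK$ are $\I$,
one $\lambda$, one $\mu$ and one $(\beta\mu\lambda)$. Maps between linear
trees are the monotone maps between their sets of edges. So, at the
linear tree with two vertices, $L/C$ has ranks $3$, $12$ and $10$ in
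degrees $0$, $1$ and $2$. Its 2-cycles have rank $10-12+3=1$. Hence there
is a new 3-generator of linear shape.

At $\eta$ the ranks are $1$, $2$ and $1$, and there are no nonzero
2-cycles. The 3-generator just found therefore gives a nonzero 3-cycle at
$\eta$. Hence there is a new 4-generator.
\end{proof}

\section{Equivariant theories}

From now on shapes are symmetric. Let $\Sigma$ be the theory that has a
point at every shape with one vertex, and is empty elsewhere. It
describes strict actions of the symmetric groups on operations. An
\emph{equivariant} theory is a theory $\cR$ with a map from $\Sigma$.

An isomorphism $\varphi\colon S\to T$ of the underlying non-planar trees
is a map of shapes in which $A_\varphi$ and all the $B_{\varphi,w}$ have
one vertex. By substitution it gives a homeomorphism $\cR(S)\to\cR(T)$.
So an equivariant theory amounts to a theory indexed by non-planar trees
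and functorial in their isomorphisms. Let $\Aut(T)$ be the group of
automorphisms of the non-planar tree $T$.

An extension $Y$ of an equivariant theory $\cR$ is \emph{equivariant} when
the action of isomorphisms is extended to the spaces $Y(T)$. Let
$\cR\langle Y\rangle$ be the equivariant theory freely generated by $Y$
over $\cR$, with this action respected. Suppose each $Y(T)$ arises by
attaching free $\Aut(T)$-orbits of cells. Then $\cR\langle Y\rangle$
arises from $\cR$ by adjoining one generator for each orbit, with one $T$
in each isomorphism class, because the two theories have the same
universal property.

\begin{lem}\label{eqglue}
Lemma~\ref{glue} holds for equivariant theories, extensions and maps,
with $\cR\langle Y\rangle$ in the place of $\cR[Y]$.
\end{lem}

\begin{proof}
The patterns are now made of non-planar trees, and are taken up to
isomorphism over $T$. Every tree $S$ in a pattern has a map to $T$. An
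automorphism of $S$ that commutes with this map fixes the root. If it
fixes the output of a vertex, then it fixes the inputs, since these have
distinct images in $T$. So it is the identity. Hence patterns have no
nontrivial automorphisms, and the products of spaces of labels are
attached without passing to a quotient. The proof of Lemma~\ref{glue}
applies.
\end{proof}

The cells of Sections 4 and 5 do not depend on the planar order.
Isomorphisms of trees act on nestings, and $\Aut(c_n)$ fixes $\lambda$
and $\Lambda$ and permutes the $\mu_i$ and the $M_i$. By successive
equivariant extensions of $\Sigma$ with these cells we obtain theories
$\cK^{\rm e}$ and $\cU^{\rm e}$.

The planar order of $T$ orders the inputs of every vertex in a pattern
over $T$. So non-planar patterns up to isomorphism correspond bijectively
to planar ones, and
\[
\cK^{\rm e}(T)=\cK(T),\qquad\cU^{\rm e}(T)=\cU(T).
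\]
By Proposition~\ref{main}, the theory $\cU^{\rm e}$ is coherent. This is
coherence in all dimensions for weak symmetric operads in which the
actions and equivariance are strict. It remains to weaken these.

\section{Coherence of the symmetric theory $\cS$}

Choose a cellular theory $\cS_1$ with a weak equivalence to $\Sigma$, for
example the resolution of \cite{BV} applied to the symmetric groups. For
every nontrivial non-planar tree $T$, up to isomorphism, choose a
contractible CW complex $E_T$ whose cells are permuted freely by
$\Aut(T)$. It may be a point if this group is trivial.

\begin{prop}[Coherence of $\cS$]\label{sym}
There is a coherent cellular theory $\cS$ with symmetric shapes whose
generators are the following:
\begin{itemize}
\item[(i)] those of $\cS_1$;
\item[(ii)] for every $T$ with $|T|\geq 2$, up to isomorphism, and every
orbit of $j$-cells of $E_T$, one generator of shape $T$ and dimension
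$|T|-2+j$;
\item[(iii)] one generator for each unit generator of Section~5, with the
same shape and dimension.
\end{itemize}
The generators {\rm (i)} and {\rm (ii)} make a theory $\cS^-$ with
$\cS^-(T)$ contractible for all $T\neq\eta$.
\end{prop}

\begin{proof}
Let $\cK_k$ be the subtheory of $\cK^{\rm e}$ generated by $\Sigma$ and
the operahedra of the trees with at most $k$ vertices. So $\cK_1=\Sigma$.
Suppose we have a cellular theory $\cS_{k-1}$ with a weak equivalence to
$\cK_{k-1}$. For $|T|=k$ the space $\cK_{k-1}(T)$ is the boundary
$\partial\cK(T)$. Put
\[
Y(T)=\partial\cK(T)\cup_{\partial\cK(T)\times E_T}(\cK(T)\times E_T),
\]
with the diagonal action, and attach nothing at other shapes. The
projection $Y(T)\to\cK(T)$ is a weak equivalence by the gluing lemma. By
Lemma~\ref{eqglue}, so is $\cK_{k-1}\langle Y\rangle\to\cK_k$.

The cells $\cK(T)\times e$, for $e$ a cell of $E_T$, are permuted freely.
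So $\cK_{k-1}\langle Y\rangle$ arises from $\cK_{k-1}$ by adjoining the
generators (ii) with $|T|=k$. By Lemma~\ref{transfer}(b) we may adjoin
such generators to $\cS_{k-1}$, and obtain a cellular theory $\cS_k$ with
a weak equivalence to $\cK_k$. The union $\cS^-$ has a weak equivalence
to $\cK^{\rm e}$. This proves the last assertion.

Let $\cR$ be $\cK^{\rm e}$ with $\I$ and $\iota$ adjoined. Let $\cR_1$ be
$\cR$ with $\lambda$, $\mu_i$, $\Lambda$ and $M_i$ adjoined as ordinary
generators, with no equivariance imposed on them. It is enough to show
that $\cR_1$ is coherent, for then Lemma~\ref{transfer}(b) applied to
$\cS^-\to\cK^{\rm e}$ gives $\cS$.

Let $\cR_2$ arise from $\cR$ by two equivariant extensions. The first
attaches the products of $\lambda$ and the $\mu_i$ with $E_{c_n}$. The
second attaches the products of $\Lambda$ and the $M_i$ with $E_{c_n}$.
Here $\Lambda\times\{p\}$ is attached like $\Lambda$, with
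$\lambda\times\{p\}$ in the place of $\lambda$, and likewise for $M_i$.
By two applications of Lemma~\ref{eqglue}, the projection
$\cR_2\to\cU^{\rm e}$ is a weak equivalence. So $\cR_2$ is coherent. Its
new cells are permuted freely, and so it too arises from $\cR$ by
adjoining generators.

Let $\cR_3$ be $\cR$ with the new generators of both $\cR_1$ and $\cR_2$
adjoined. We reach it from $\cR_2$ by adjoining the pairs
$(\lambda,\Lambda)$ and $(\mu_i,M_i)$. We reach it from $\cR_1$ by
adjoining the pairs $(\lambda\times e,\Lambda\times e)$ and
$(\mu_i\times e,M_i\times e)$, one from each orbit, in the order of the
dimension of $e$.

In each of these pairs $(x,y)$, the attaching map of $y$ is $u[x]$ on one
hemisphere, where $u$ is the point $\I\ins_1 f$ or $f\ins_i\I$ of shape
$c_n$. It sends the other hemisphere into the theory built before $x$.
That theory contains $\cR_1$ or $\cR_2$, and so it contains a path from
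$u$ to $1$. Sliding $u$ along this path deforms $u[x]$ into $x$. On the
equator the deformation stays in the earlier theory, and so it extends
over the other hemisphere within that theory.

After this homotopy, $(x,y)$ is an elementary expansion. By
Lemma~\ref{transfer}(a) and (c), adjoining the pair is a weak equivalence.
Hence both $\cR_1\to\cR_3$ and $\cR_2\to\cR_3$ are weak equivalences, and
$\cR_1$ is coherent.
\end{proof}

The complexes $\cS^-(T)$ and $\cS(T)$ are the symmetric and the unital
symmetric operahedra. In symmetric operads too, the unit needs no cell
above dimension two.

\end{document}
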